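# Observable selection: Sample-optimal pure-state tomography with few settings at constant depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that constant-depth measurements suffice for sample-optimal pure-state tomography with polynomially many settings. For any $n$-qubit pure state in dimension $d=2^n$, our algorithm reaches infidelity $\epsilon$ from $O(d/\epsilon)$ copies and $O(n^3)$ nonadaptive settings. It processes the outcome histograms in $\widetilde O(d)$ time, and every setting is an ancilla-free nearest-neighbor circuit of depth $O(1)$. The shadow bootstrapping protocol of Cho and Kim uses depth $O(\log n)$ and $O(n^3+\log(1/\epsilon))$ settings. We also prove that Clifford circuits on a line cannot improve on that depth, so our use of non-Clifford gates is necessary. The main tool, *observable selection*, imitates direct fidelity estimation inside a random basis drawn without knowledge of the target.

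## 1 Introduction

Learning an unknown pure state $|\psi\rangle\in\mathbb C^d$ to infidelity $\epsilon$ takes $\Theta(d/\epsilon)$ copies [Hay98, HKOT23]. An experiment also pays for the number of distinct measurement circuits it runs and for their depth. Throughout, a *setting* is a unitary on the $n$ qubits followed by computational-basis readout. Ancillas are not allowed, since they would let a single circuit choose among many bases.

Known protocols save on settings or on depth. Pauli measurements have constant depth and are nearly sample-optimal, but the protocol of [GGH+26] uses exponentially many of them. Five global Haar-random bases are sample-optimal [XYZ26], but need circuits of exponential size. Cho and Kim [CK26] reach optimal copies with $O(n^3+\log(1/\epsilon))$ settings at depth $O(\log n)$.

Their depth is dictated by the *variance floor*, the part of an estimator's variance that comes from the random choice of basis. More shots do not reduce it. For a product of constant-size random blocks, the floor of the usual shadow estimator grows exponentially in $n$. We keep the constant-size blocks and construct a different estimator, whose floor does not grow.

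**Theorem 1 (Informal, see Theorem 14).** *There is a nonadaptive single-copy algorithm that learns any $n$-qubit pure state to infidelity $\epsilon$ with probability at least $1-\delta$. It uses $N$ settings and $T$ copies, where*
$$
N=O\big(n^3\log(1/\delta)\big),\qquad T=O\big(d\log(1/\delta)/\epsilon\big).
$$
*Every setting has depth $O(1)$ on a line of qubits. Reconstruction from the outcome histograms takes $\widetilde O(d)$ time.*

Compared with [CK26], the depth falls from $O(\log n)$ to $O(1)$ and the number of settings no longer depends on $\epsilon$. The copy bound is unchanged and the running time remains nearly linear. Our circuits are not Clifford, and this is unavoidable.

**Theorem 2 (Informal, see Theorem 15).** *A nonadaptive Clifford protocol on a line with $\operatorname{poly}(n)$ settings needs depth $\Omega(\log n)$, however many copies it uses.*

The gain in depth is asymptotic. Our blocks have constant size, but the unoptimized proof requires more than forty qubits per block. Whether single-qubit measurements can achieve Theorem 1 is left open. As in [CK26], the guarantee holds for each fixed state, with high probability over the settings and outcomes.

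### 1.1 Related Work

| Reference | Copies | Settings | Depth | Classical time |
|---|---|---|---|---|
| [HKOT23] | $O(d/\epsilon)$ | $O(d/\epsilon)$ | $\operatorname{poly}(n,\log\frac1\epsilon)$ | $\operatorname{poly}(d,1/\epsilon)$ |
| [GGH+26] | $\widetilde O(d/\epsilon)$ | $\widetilde O(d/\epsilon)$ | $O(1)$ | $\widetilde O(d/\epsilon)$ |
| [COK26] | $\widetilde O(d/\epsilon)$ | $\widetilde O(1/\epsilon)$ | $O(\log n)$ | $\operatorname{poly}(d)$ |
| [XYZ26] | $O(d/\epsilon)$ | $5$ | $\operatorname{poly}(d)$ | maximum likelihood |
| [CK26] | $O(d/\epsilon)$ | $O(n^3+\log\frac1\epsilon)$ | $O(\log n)$ | $\widetilde O(d)^*$ |
| **This work** | $O(d/\epsilon)$ | $O(n^3)$ | $O(1)$ | $\widetilde O(d)^*$ |

*Table 1: Upper bounds at constant failure probability. Starred times take histograms as input.*

**Tomography from few bases.** Finite-sample guarantees with few settings appear in [BKF20, COK26, CK26]. Five Haar bases retain a constant fraction of the quantum Fisher information at every pure state [XYZ26, LL26], and [XYZ26] deduce the optimal rate for maximum likelihood. All of these use circuits whose depth grows with $n$.

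**Tree-based reconstruction.** We use the prefix tree of [GGH+26] and the $2\times2$ reconstruction matrix that [CK26] attach to each node. In [CK26] the tree only supplies a warm start. Here it produces the final estimate, through a second-order error analysis.

**Multi-shot shadows.** The variance floor of classical shadows [HKP20] is analyzed in [HW23, COK26]. The latter work shows that natural shallow ensembles cannot match the exponentially small floor of a unitary 4-design. We need only a bounded floor. Making the floor proportional to the error of a reference state is the idea behind common randomized measurements [VRS+24] and shadow bootstrapping [CK26]. Optimizing the estimator for a fixed measurement is studied in [CMD26], among others.

**Direct fidelity estimation.** Our estimator is modeled on the importance sampling of [FL11, dSLP11], where the measurement depends on the target. We move that dependence into post-processing, using Blackwell's approachability argument [Bla56].

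## 2 Technical Overview

### 2.1 Observable Selection

Let $O$ be an operator of unit Frobenius norm, and write $\langle A,B\rangle=\operatorname{Tr}(A^\dagger B)$. Direct fidelity estimation draws a normalized Pauli string $w$ with probability $|\langle w,O\rangle|^2$ and sets $W=w/\overline{\langle w,O\rangle}$. Then
$$
\langle W,O\rangle=1,\qquad \mathbb E|\langle W,M\rangle|^2\le\|M\|_F^2\quad\text{for all }M. \tag{1}
$$
Neither property deteriorates with system size. However, tomography involves exponentially many targets $O$, and none is known when the measurements are made.

We obtain (1), up to an arbitrarily small loss, with $W$ diagonal in a product of Haar-random block bases that is independent of $O$. The basis of a block diagonalizes many observables, and we pick one of them afterwards, block by block. A constant-factor loss per block would compound exponentially, so the choice must be essentially lossless. The key step is Lemma 5: in a large block, the freedom of choice gains more than the random fluctuation of the normalization costs.

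### 2.2 Recursive Reconstruction

At each node of the prefix tree, we take $O$ to be an outer product of the child estimates. Since $\langle W,O\rangle=1$ holds exactly, only the error of the children contributes to the floor. With $n^2$ bases per level, the error inherited from below grows by a bounded factor over the whole tree. Averaging selections from different halves of the outcomes makes the shot noise summable over the levels.

### 2.3 Post-processing from Histograms

Each selection needs a constant-size marginal of a partially contracted rank-one operator. A Gaussian sketch computes it accurately enough in nearly linear time.

## 3 Preliminaries

### 3.1 Notation

The letter $C$ denotes absolute constants that may change between lines, and $\widetilde O$ hides factors polynomial in $n$ and $\log(1/\delta)$. For a random variable, $\|f\|_p$ is the $L^p$ norm and $f^-=\max\{-f,0\}$. Running times count real arithmetic operations, Gaussian samples and diagonalizations of constant-size matrices.

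Let $\mathsf H_q$ be the real inner-product space of Hermitian $q\times q$ matrices. A *form* is a symmetric operator $F$ on $\mathsf H_q$. We write $F[w]=\langle w,Fw\rangle$, and use $\operatorname{tr}$ for the trace of a form and $\mathbb 1$ for the identity form. The form $\Pi_w$ is defined by $\Pi_w[y]=\langle w,y\rangle^2$, so that $\operatorname{tr}(F\Pi_w)=F[w]$.

For an operator $M$ on $\mathbb C^q\otimes\mathcal K$ and $w\in\mathsf H_q$, define
$$
M(w)=\operatorname{Tr}_1[(w\otimes I)M],\qquad \Sigma_M[w]=\|M(w)\|_F^2 .
$$
The form $\Sigma_M$ is positive semidefinite. Expanding $M$ in an orthonormal basis of $\mathsf H_q$ gives $\operatorname{tr}\Sigma_M=\|M\|_F^2$.

### 3.2 Block Ensemble

Let $k$ be the absolute constant fixed in Section 4.1. For $m\ge k$, split $m$ consecutive qubits into $b=\lfloor m/k\rfloor$ intervals, each of size between $k$ and $2k-1$. Call their dimensions $q_1,\dots,q_b$. The ensemble $\mathcal E_m$ consists of the products $U=U_1\otimes\cdots\otimes U_b$ of independent Haar-random unitaries.

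Each $U_i$ is an exact product of a bounded number of single-qubit gates and nearest-neighbor CNOT gates [BBC+95]. Hence $U$ has depth $O(1)$.

An operator is *$U$-diagonal* if it has the form $W=\sum_zW(z)\,U^\dagger|z\rangle\langle z|U$.

### 3.3 Standard Facts

**Fact A** ([Jan97, Theorem 5.10]). A real polynomial $p$ of degree at most 4 in independent standard Gaussians satisfies $\|p\|_4\le9\|p\|_2$.

**Fact B** ([Bar01]). Let $o$ be Hermitian with distinct eigenvalues and let $V$ be Haar-random. The eigenvalues of the nested principal submatrices of $V^\dagger oV$ are uniformly distributed on the Gelfand–Tsetlin polytope, which is convex.

The diagonal of $V^\dagger oV$ is an affine function of these eigenvalues, so its law is log-concave. By taking weak limits, this holds for every Hermitian $o$.

**Fact C** ([KS16, Theorem 2]). There are absolute constants $c,C>0$ such that every log-concave density on $\mathbb R^5$ with mean zero and identity covariance is at most $Ce^{-c|y|}$ at each point $y$.

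## 4 Observable Selection

**Theorem 3 (Diagonal test operators).** *Let $m\ge k$ and $\zeta\in(0,1]$, and let $O$ be an $m$-qubit operator with $\|O\|_F=1$. From $O$, a sample $U\sim\mathcal E_m$ and private randomness, one can construct a $U$-diagonal operator $W$ such that:*

1. *$\langle W,O\rangle=1$ almost surely;*
2. *$\mathbb E|\langle W,M\rangle|^2\le(1+\zeta)\|M\|_F^2$ for every fixed operator $M$;*
3. *$\mathbb E[W^\dagger W]\preceq C\,2^m(m+1)^{-6}I$.*

### 4.1 Candidate observables

For a unit vector $u\in\mathbb C^q$, define
$$
g(u)=\sqrt{q(q+1)}\,\Big(uu^\dagger-\frac Iq\Big)+\frac I{\sqrt q}.
$$
A *frame* is a list $u_1,\dots,u_r$ of $r=q/2$ vectors distributed as half of a Haar-random orthonormal basis. A bar denotes the average over $j=1,\dots,r$. The following lemma is proved in Appendix A.

**Lemma 4 (Candidates).** *Let $q\ge16$ be even.*

*(a) We have $\|g(u)\|_F^2=q^2$ and $\mathbb E\,\Pi_{g(u_1)}=\mathbb 1$. On $u^\perp$, the operator $g(u)$ is a scalar of modulus at most $1$.*

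*(b) For any form $F$, the variables $f_j=F[g(u_j)]$ satisfy $\|f_1\|_2\le81\|f_1\|_1$. If $\operatorname{tr}F=0$, then also $\|\bar f\|_2\le2\|f_1\|_2/\sqrt q$.*

*(c) For any form $\Sigma\succeq0$ of trace one, the variables $a_j=\Sigma[g(u_j)]$ satisfy $\mathbb E\,\bar a^{-2}\le C_0$. The constant $C_0$ does not depend on $q$ or $\Sigma$.*

Fix $k$ as the least integer with $2^k\ge\max\{64,\ 4\cdot162^6C_0\}$. From now on $q$ is a block dimension, so $2^k\le q<2^{2k}$.

### 4.2 Selection in one block

Fix a form $\Sigma\succeq0$ of trace one. We want a multiple $w$ of one of the candidates $g(u_j)$ with $\Sigma[w]=1$ and $\mathbb E\,\Pi_w\preceq(1+\xi)\mathbb 1$. We first control $\Pi_w$ against one form $\Gamma\succeq0$ at a time.

Given $\Gamma$ and a frame, put
$$
F=\Gamma-(\operatorname{tr}\Gamma)\Sigma,\qquad f_j=F[g(u_j)],\qquad a_j=\Sigma[g(u_j)].
$$
Let $c_j=2$ if $f_j<0$, and $c_j=1$ otherwise. Define
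$$
\beta_j=\frac{c_j}{\sum_ic_ia_i},\qquad G=\sum_j\beta_j\Pi_{g(u_j)}. \tag{2}
$$
The denominator is almost surely positive by Lemma 4(c), and $\sum_j\beta_ja_j=1$.

**Lemma 5 (Lossless response).** *We have $\mathbb E\operatorname{tr}(\Gamma G)\le\operatorname{tr}\Gamma$ and $\mathbb E\|G\|_F^2\le4C_0q^4$.*

*Proof.* By Lemma 4(a), $\|G\|_F\le\operatorname{tr}G=q^2\sum_j\beta_j\le2q^2/\bar a$. Lemma 4(c) then gives the second claim.

For the first claim, note that $c_jf_j=f_j-f_j^-$ and $\bar a\le\overline{ca}\le2\bar a$. Therefore
$$
\operatorname{tr}(\Gamma G)-\operatorname{tr}\Gamma=\sum_j\beta_jf_j=\frac{\bar f-\overline{f^-}}{\overline{ca}}\le\frac{|\bar f|}{\bar a}-\frac{\overline{f^-}}{2\bar a}. \tag{3}
$$
Let $\nu=\|f_1\|_2$. If $\nu=0$ there is nothing to prove. Since $\operatorname{tr}F=0$, Cauchy–Schwarz and Lemma 4(b,c) give
$$
\mathbb E\frac{|\bar f|}{\bar a}\le2\nu\sqrt{C_0/q}\le\frac{\nu}{162^3}.
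$$

Next, $\mathbb Ef_1=0$ by Lemma 4(a), so $\mathbb E\,\overline{f^-}=\|f_1\|_1/2\ge\nu/162$. Also $\|\bar a\|_2\le\|a_1\|_2\le81\|a_1\|_1=81$, so $\mathbb E[\overline{f^-}\,\bar a]\le81\nu$. By Cauchy–Schwarz again,
$$
\mathbb E\frac{\overline{f^-}}{2\bar a}\ge\frac{(\mathbb E\,\overline{f^-})^2}{2\,\mathbb E[\overline{f^-}\,\bar a]}\ge\frac{\nu}{162^3}.
$$
Hence the right side of (3) has nonpositive expectation. ∎

Blackwell's argument turns these responses into one rule that works against all $\Gamma$ simultaneously.

**Lemma 6 (Selection).** *For $\xi\in(0,1]$, there is a randomized procedure $\mathsf{Select}$ that takes $\Sigma$ and a frame and runs in time $O(\xi^{-2})$. It returns $w=g(u_j)/\sqrt{a_j}$ for some $j$, and*
$$
\Sigma[w]=1,\qquad \mathbb E\,\Pi_w\preceq(1+\xi)\mathbb 1 .
$$
*The expectation is over the frame and the private randomness.*

*Proof.* Consider the following process on independent frames, starting from $\Theta_0=0$. In round $t$, let $\Gamma_t=(\Theta_{t-1})_+$ be the positive part of $\Theta_{t-1}$. Let $G_t$ be the form (2) for $\Gamma_t$ and the $t$-th frame, and set $\Theta_t=\Theta_{t-1}+G_t-\mathbb 1$.

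The Frobenius distance from $\Theta_t$ to the negative semidefinite cone is $\|(\Theta_t)_+\|_F$, and $\Theta_{t-1}-\Gamma_t$ lies in that cone. Hence
$$
\|(\Theta_t)_+\|_F^2\le\|\Gamma_t+G_t-\mathbb 1\|_F^2=\|(\Theta_{t-1})_+\|_F^2+2\operatorname{tr}\big(\Gamma_t(G_t-\mathbb 1)\big)+\|G_t-\mathbb 1\|_F^2 .
$$
By Lemma 5, the middle term has nonpositive expectation and the last has expectation at most $C$. After $J$ rounds, $\mathbb E\|(\Theta_J)_+\|_F^2\le CJ$. For $J=\lceil C/\xi^2\rceil$ this gives
$$
\frac1J\sum_{t=1}^J\mathbb E\,G_t=\mathbb 1+\frac{\mathbb E\,\Theta_J}{J}\preceq(1+\xi)\mathbb 1 .
$$

The procedure draws $t$ uniformly from $\{1,\dots,J\}$. It runs the first $t-1$ rounds on simulated frames and round $t$ on the input frame. It then chooses $j$ with probability $\beta_ja_j$ and returns $w=g(u_j)/\sqrt{a_j}$.

Clearly $\Sigma[w]=1$. Given $t$ and the frames, the mean of $\Pi_w$ is $\sum_{j:a_j>0}\beta_j\Pi_{g(u_j)}\preceq G_t$. Averaging finishes the proof. ∎

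### 4.3 Selection across blocks

*Proof of Theorem 3.* Set $\xi=\zeta/(4b)$, so that $(1+\xi)^{2b}\le1+\zeta$. Let $h=\min\{b,\lceil11\log_2(m+1)\rceil\}$.

**Construction.** Fix a pattern $\pi\in\{0,1\}^h$, and put $\pi_i=0$ for $i>h$. In block $i$, use the frame consisting of the vectors $U_i^\dagger|z_i\rangle$ for which the first bit of $z_i$ is $\pi_i$. Start from $O_0=O$. For $i=1,\dots,b$:

- Without looking at $U_i,\dots,U_b$, choose a form $\Sigma_i\succeq0$ of trace one with
$$
\Sigma_i\preceq(1+\xi)\,\Sigma_{O_{i-1}}/\|O_{i-1}\|_F^2. \tag{4}
$$
The exact form $\Sigma_{O_{i-1}}/\|O_{i-1}\|_F^2$ is one valid choice.
- Run $\mathsf{Select}$ on $\Sigma_i$ and the frame of block $i$ to get $w_i$. Set $O_i=O_{i-1}(w_i)$.

Since $\Sigma_i[w_i]=1$, inequality (4) gives $\|O_i\|_F^2\ge\|O_{i-1}\|_F^2/(1+\xi)$. The final scalar therefore satisfies $|O_b|^2\ge(1+\xi)^{-b}$. Define the $U$-diagonal operators
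$$
W_\pi=\frac{w_1\otimes\cdots\otimes w_b}{\overline{O_b}},\qquad W=2^{-h}\sum_\pi W_\pi .
$$
For a fixed pattern, let $\mathbb E_i$ denote expectation conditional on everything that precedes the $i$-th call to $\mathsf{Select}$. The frame of block $i$ is independent of this past, so $\mathbb E_i\Pi_{w_i}\preceq(1+\xi)\mathbb 1$.

**Properties 1 and 2.** For a fixed operator $M$, put $M_0=M$ and $M_i=M_{i-1}(w_i)$. Then $\langle W_\pi,M\rangle=M_b/O_b$, and taking $M=O$ gives property 1. Moreover,
$$
\mathbb E_i\|M_i\|_F^2=\operatorname{tr}\big(\Sigma_{M_{i-1}}\,\mathbb E_i\Pi_{w_i}\big)\le(1+\xi)\|M_{i-1}\|_F^2. \tag{5}
$$
Thus $\mathbb E|\langle W_\pi,M\rangle|^2\le(1+\xi)^{2b}\|M\|_F^2$. Property 2 follows by convexity.

**Property 3.** Let $\omega_i(z_i)=4$ if $i\le h$ and the first bit of $z_i$ differs from $\pi_i$, and let $\omega_i(z_i)=1$ otherwise. Put $\omega_\pi(z)=\prod_i\omega_i(z_i)$. For every $z$ we have $2^{-h}\sum_\pi\omega_\pi(z)^{-1}=(5/8)^h$, so Cauchy–Schwarz gives
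$$
|W(z)|^2\le(5/8)^h\,2^{-h}\sum_\pi\omega_\pi(z)|W_\pi(z)|^2. \tag{6}
$$

Fix $\pi$, and let $H_i$ be the $U_i$-diagonal operator with entries $\omega_i(z_i)w_i(z_i)^2$. For a unit vector $v$, we have $\langle v|w_i^2|v\rangle=\sum_l|\operatorname{Tr}(w_i|l\rangle\langle v|)|^2$. The calculation in (5), applied to each $|l\rangle\langle v|$, shows that $\mathbb E_iw_i^2\preceq(1+\xi)q_iI$.

On outcomes outside the frame, Lemma 4(a) gives $w_i(z_i)^2\le\|w_i\|_F^2/q_i^2$. The mean of this bound is $\operatorname{tr}(\mathbb E_i\Pi_{w_i})/q_i^2\le1+\xi$. Consequently,
$$
\mathbb E_iH_i\preceq(1+\xi)(q_i+3)I\quad(i\le h),\qquad \mathbb E_iH_i\preceq(1+\xi)q_iI\quad(i>h).
$$

Each $H_i$ is positive semidefinite, so we may apply these bounds to $H_1\otimes\cdots\otimes H_b$ in the order $i=b,\dots,1$. Combining the result with (6), $|O_b|^{-2}\le(1+\xi)^b$ and $q_i\ge64$, we obtain
$$
\mathbb E[W^\dagger W]\preceq(1+\xi)^{2b}\,2^m\Big(\frac58\cdot\frac{67}{64}\Big)^hI\preceq2^{m+1}(2/3)^hI .
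$$
Finally, $(2/3)^h\le C(m+1)^{-6}$ for either value in the definition of $h$. ∎

**Corollary 7 (Variance floor).** *Let $W_1,\dots,W_R$ be independent copies of $W$ with $\zeta=1/R$. For every fixed $M$,*
$$
\mathbb E\Big|\frac1R\sum_{j=1}^R\langle W_j,M\rangle-\langle O,M\rangle\Big|^2\le\frac4R\big(\|M\|_F^2-|\langle O,M\rangle|^2\big).
$$

*Proof.* By property 1, the component of $M$ along $O$ is reproduced exactly. We may therefore assume $\langle O,M\rangle=0$ and $\|M\|_F=1$. Let $\mu=\mathbb E\langle W,M\rangle$. Property 2, applied to $O+tM$, gives
$$
1+2\operatorname{Re}(t\mu)\le(1+\zeta)(1+|t|^2)\qquad\text{for all }t\in\mathbb C .
$$
Taking $t=\bar\mu/(1+\zeta)$ yields $|\mu|^2\le\zeta(1+\zeta)\le2/R$. The variance of the average is at most $(1+\zeta)/R\le2/R$. ∎

## 5 Recursive Reconstruction

### 5.1 Tree representation

For a prefix $x$, let $|\psi_x\rangle=(\langle x|\otimes I)|\psi\rangle$ be the unnormalized conditional state and let $p_x=\langle\psi_x|\psi_x\rangle$. We construct unit vectors $|\phi_x\rangle$ from the bottom up. Their losses are
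$$
L_x=p_x-|\langle\phi_x|\psi_x\rangle|^2,\qquad \mathcal L_m=\sum_{x\in\{0,1\}^{n-m}}L_x .
$$
The output is $|\phi_\varnothing\rangle$, whose infidelity is $\mathcal L_n$. Nodes with $p_x=0$ have zero loss and are ignored in the analysis.

**Lemma 8 (Top eigenvector).** *Let $B=\alpha\alpha^\dagger$ and $\lambda=\|\alpha\|^2$. Let $v$ be a unit top eigenvector of a Hermitian matrix $B+E$. Then $\Delta=\lambda-v^\dagger Bv$ satisfies $\Delta\le\sqrt2\|E\|_F$ and $\lambda\Delta\le2\|E\|_F^2$.*

*Proof.* Assume $\Delta>0$. Put $e=\alpha/\sqrt\lambda$ and $\sigma^2=1-|v^\dagger e|^2$. By maximality of $v$,
$$
\lambda\sigma^2=\Delta\le\operatorname{Tr}\big(E(vv^\dagger-ee^\dagger)\big)\le\sqrt2\,\sigma\|E\|_F .
$$
The first claim follows from $\sigma\le1$. The second follows by squaring and dividing by $\sigma^2$. ∎

### 5.2 Measurement setup

Let $k_0=\min\{k,n\}$. The schedule has two parameters, an integer $R\ge1$ and a number $Q\ge1$.

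**Base.** Measure the first $n-k_0$ qubits in the $Z$ basis and the last $k_0$ qubits in each of the $3^{k_0}$ Pauli bases. Take $\lceil Q\rceil$ shots per setting.

**Level $m=k,\dots,n-1$.** Draw $U^{(1)},\dots,U^{(R)}\sim\mathcal E_m$ independently. For each $j\le R$ and each $P\in\{X,Y,Z\}$, use the following setting:

- measure the first $n-m-1$ qubits in the $Z$ basis;
- measure the next qubit in the $P$ basis, with outcome $\tau=\pm1$;
- apply $U^{(j)}$ to the last $m$ qubits and read out a string $z$.

Take $S_m=\lceil Q/((m+1)^2R)\rceil$ shots per setting.

In total,
$$
N\le3^k+3nR,\qquad T=O(Q+nR). \tag{7}
$$

### 5.3 Base of the tree

Fix a prefix $x$ of length $n-k_0$. For each Pauli string $P$ on $k_0$ qubits, choose a compatible base setting. Let $\hat e_P$ be the sample mean of $\mathbf 1\{\text{prefix}=x\}$ times the observed eigenvalue of $P$. Let $|\phi_x\rangle$ be a top eigenvector of $2^{-k_0}\sum_P\hat e_PP$.

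**Lemma 9 (Base error).** $\mathbb E\,\mathcal L_{k_0}\le2d/Q$.

*Proof.* Each $\hat e_P$ has mean $\langle\psi_x|P|\psi_x\rangle$ and variance at most $p_x/Q$. The estimated matrix therefore differs from $|\psi_x\rangle\langle\psi_x|$ by at most $2^{k_0}p_x/Q$ in mean squared Frobenius norm. Lemma 8 gives $\mathbb EL_x\le2^{k_0+1}/Q$. Sum over the $2^{n-k_0}$ prefixes. ∎

### 5.4 Estimating the reconstruction matrix

Fix a node $x$ whose children have $m$ qubits. Condition on the child estimates, which are independent of the level-$m$ bases and data. Define
$$
\alpha_s=\langle\phi_{xs}|\psi_{xs}\rangle\quad(s\in\{0,1\}),\qquad B=\alpha\alpha^\dagger,\qquad \lambda=\|\alpha\|^2,\qquad L=L_{x0}+L_{x1}=p_x-\lambda .
$$
With $O_{st}=|\phi_{xs}\rangle\langle\phi_{xt}|$ and $M_{st}=|\psi_{xs}\rangle\langle\psi_{xt}|$, we have $B_{st}=\langle O_{st},M_{st}\rangle$.

To estimate this entry, construct $W_j$ from $O_{st}$ and $U^{(j)}$ by Theorem 3, with $\zeta=1/R$. Let $\hat f_{j,P}(x,\tau,z)$ be the empirical frequencies of setting $(j,P)$. For $P\in\{X,Y,Z\}$, set
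$$
\hat e_{j,P}=\sum_{\tau,z}\hat f_{j,P}(x,\tau,z)\,\tau\,\overline{W_j(z)} .
$$
Define $\hat e_{j,I}$ in the same way from the $Z$ setting, omitting the factor $\tau$. Expand $|t\rangle\langle s|=\sum_P\gamma_PP$ over $P\in\{I,X,Y,Z\}$, and note that $\sum_P|\gamma_P|=1$. Set
$$
\widetilde B_{st}=\frac1R\sum_{j=1}^R\sum_P\gamma_P\,\hat e_{j,P},\qquad \widehat B=\tfrac12\big(\widetilde B+\widetilde B^\dagger\big).
$$
For a unit top eigenvector $v$ of $\widehat B$, the new estimate is
$$
|\phi_x\rangle=v_0|0\rangle|\phi_{x0}\rangle+v_1|1\rangle|\phi_{x1}\rangle. \tag{8}
$$

**Lemma 10 (Matrix error).**
$$
\mathbb E\|\widehat B-B\|_F^2\le p_x\Big(\frac{8L}{R}+\frac{C\,2^m}{(m+1)^4Q}\Big).
$$

*Proof.* Condition on the bases and the operators $W_j$. Then $\hat e_{j,P}$ has mean $\langle\psi_x|P\otimes W_j^\dagger|\psi_x\rangle$ and variance at most
$$
S_m^{-1}\langle\psi_x|I\otimes W_j^\dagger W_j|\psi_x\rangle .
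$$
Hence $\sum_P\gamma_P\hat e_{j,P}$ has mean $\langle W_j,M_{st}\rangle$ and obeys the same variance bound. These sums are conditionally independent across $j$.

Property 3 of Theorem 3 bounds the expected conditional variance of $\widetilde B_{st}$, and Corollary 7 bounds the error of its conditional mean. Together they give
$$
\mathbb E|\widetilde B_{st}-B_{st}|^2\le\frac4R\big(p_{xs}p_{xt}-|\alpha_s|^2|\alpha_t|^2\big)+\frac{C\,2^mp_x}{(m+1)^6RS_m}.
$$
Sum over $s,t$, using $p_x^2-\lambda^2\le2p_xL$ and $RS_m\ge Q/(m+1)^2$. Taking the Hermitian part does not increase the error. ∎

### 5.5 Error propagation

**Theorem 11 (Expected reconstruction error).** *There is an absolute constant $C_1$ such that*
$$
\mathbb E\,\mathcal L_n\le C_1\,e^{33n/\sqrt R}\,d/Q .
$$

*Proof.* Consider a node as in Section 5.4, and let $E=\widehat B-B$. By (8), $L_x=L+\Delta$ with $\Delta=\lambda-v^\dagger Bv$. We claim that for every $\eta\in(0,1]$,
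$$
\Delta\le\eta L+\frac{4\|E\|_F^2}{\eta p_x}. \tag{9}
$$
If $\lambda\ge p_x/2$, this follows from the second bound of Lemma 8. Otherwise $L>p_x/2$, and the first bound gives
$$
\Delta\le\sqrt2\|E\|_F\le\frac{\eta p_x}2+\frac{\|E\|_F^2}{\eta p_x},
$$
which also implies (9).

Take $\eta=\max\{R^{-1/2},(m+1)^{-2}\}$. By (9) and Lemma 10, conditional on the children,
$$
\mathbb EL_x\le\Big(1+\frac1{(m+1)^2}+\frac{33}{\sqrt R}\Big)(L_{x0}+L_{x1})+\frac{C\,2^m}{(m+1)^2Q}.
$$
Summing over the $2^{n-m-1}$ nodes of the level gives
$$
\mathbb E\,\mathcal L_{m+1}\le\Big(1+\frac1{(m+1)^2}+\frac{33}{\sqrt R}\Big)\mathbb E\,\mathcal L_m+\frac{Cd}{(m+1)^2Q}.
$$
Only linearity of expectation is used here, so it does not matter that the nodes share their bases.

The product of the prefactors over all levels is at most $e^{2+33n/\sqrt R}$. The additive terms sum to $O(d/Q)$. Lemma 9 starts the recursion. ∎

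## 6 Classical Post-processing

It remains to compute forms that satisfy (4) quickly.

**Lemma 12 (Sketched marginals).** *Let $O=|\phi\rangle\langle\phi'|$, and suppose $w_1,\dots,w_{i-1}$ are given. In time $O(m2^m\xi^{-2}\log(2/\delta'))$ one can compute a form that is a valid choice of $\Sigma_i$ in (4) with probability at least $1-\delta'$.*

*Proof.* Reshape $\phi$ and $\phi'$ into matrices $A$ and $A'$, with rows indexed by the first $i$ blocks. Then
$$
O_{i-1}(w)=\big((w_1\otimes\cdots\otimes w_{i-1}\otimes w)A\big)^{\mathsf T}\,\overline{A'} .
$$
This matrix can be applied to a vector in time $O(m2^m)$ without being formed. Draw standard complex Gaussian vectors $y_1,\dots,y_J$, and compute the form
$$
\widehat\Sigma[w]=\frac1J\sum_{l=1}^J\|O_{i-1}(w)y_l\|^2
$$
using $q_i^2J$ such products.

Write $\Sigma=\Sigma_{O_{i-1}}$. The form $\widehat\Sigma$ vanishes on $\ker\Sigma$. For fixed $w\notin\ker\Sigma$, the ratio $\widehat\Sigma[w]/\Sigma[w]$ is a convex combination of independent unit exponential variables with weights at most $1/J$. By Bernstein's inequality, it lies within $\theta=\xi/(3q_i^2)$ of $1$, except with probability $2e^{-cJ\theta^2}$.

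Take a $\Sigma$-orthonormal basis of a complement of $\ker\Sigma$, and apply this bound to the $O(1)$ sums and differences of its elements. By polarization, each entry of $\widehat\Sigma-\Sigma$ in this basis is at most $\theta$ in absolute value. Thus, for $J=O(\xi^{-2}\log(2/\delta'))$,
$$
(1-\xi/3)\Sigma\preceq\widehat\Sigma\preceq(1+\xi/3)\Sigma
$$
with probability at least $1-\delta'$. The form $\widehat\Sigma/\operatorname{tr}\widehat\Sigma$ then satisfies (4). ∎

Suppose $R\le n^2$. Each node needs $4R$ test operators. Each of these involves $2^h\le2(m+1)^{11}$ patterns and $b$ selections per pattern, with $1/\xi=\operatorname{poly}(n)$. The whole reconstruction therefore uses $d\operatorname{poly}(n)$ sketches. Choosing $\delta'=1/(d\operatorname{poly}(n))$ makes all of them valid with probability at least $11/12$.

The scalar $O_b$, the values $W(z)$ and the sums against the histograms cost $2^m\operatorname{poly}(n)$ per node. Level $m$ has $2^{n-m-1}$ nodes, so the total time is $\widetilde O(d)$. The working memory is also $\widetilde O(d)$.

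## 7 Full Algorithm

**Algorithm 1 (Measurement schedule).** The input is $\epsilon$ and an integer $K$ with $1\le K\le n$.

1. Set $R=K^2$ and $Q=\max\{1,\ 12C_1e^{33n/K}d/\epsilon\}$.
2. Draw all the settings of Section 5.2.
3. Measure, and store one histogram per setting.

**Algorithm 2 (Reconstruction).**

1. Compute the base estimates of Section 5.3.
2. For $m=k,\dots,n-1$ and each $x\in\{0,1\}^{n-m-1}$:
   - construct the test operators of Theorem 3 from the child estimates, using Lemma 12;
   - form $\widehat B$ and define $|\phi_x\rangle$ by (8).
3. Return $|\phi_\varnothing\rangle$. If a division by zero occurs, return any unit vector.

**Theorem 13 (Constant confidence).** *Let $|\psi\rangle$ be any $n$-qubit pure state, let $\epsilon\in(0,1)$, and let $1\le K\le n$. With probability at least $5/6$, Algorithms 1 and 2 return a unit vector with infidelity at most $\epsilon$. They use nonadaptive single-copy measurements of depth $O(1)$ on a line, with*
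$$
N=O(nK^2),\qquad T=O\big(e^{33n/K}d/\epsilon\big),
$$
*and $\widetilde O(d)$ post-processing time. In particular, $K=n$ gives $N=O(n^3)$ and $T=O(d/\epsilon)$.*

*Proof.* Consider an ideal run in which every invalid sketch is replaced by the exact form. Theorems 3 and 11 apply to this run, so its expected infidelity is at most $\epsilon/12$. By Markov's inequality, it fails with probability at most $1/12$.

By Section 6, the actual run agrees with the ideal run except with probability $1/12$. The resource bounds follow from (7), the estimate $nR\le n^3=O(d)$, and Section 6. ∎

Taking $K$ to be a large constant gives a second regime. For any fixed $\gamma>0$, constant depth and $O(n)$ settings suffice with $O(d^{1+\gamma}/\epsilon)$ copies.

**Theorem 14 (Arbitrary confidence).** *For $\epsilon\in(0,1)$ and $\delta\in(0,1/2)$, any $n$-qubit pure state can be learned to infidelity $\epsilon$ with probability at least $1-\delta$, using nonadaptive single-copy measurements of depth $O(1)$ and*
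$$
N=O\big(n^3\log(1/\delta)\big),\qquad T=O\big(d\log(1/\delta)/\epsilon\big).
$$
*Post-processing takes $d\operatorname{poly}(n)\log^2(1/\delta)$ time.*

*Proof.* We use [HKOT23, Proposition 2.4]. It states that if an estimate in a metric space is within distance $\varrho$ of the truth with probability at least $2/3$, then from $O(\log(1/\delta))$ independent estimates and their pairwise distances one can select an estimate within $3\varrho$ with probability at least $1-\delta$.

Apply it to the trace distance $\sqrt{1-|\langle\phi|\psi\rangle|^2}$, running Theorem 13 with $K=n$ and accuracy $\epsilon/9$. Each pairwise distance costs $O(d)$ time. ∎

## AI Disclosure

This manuscript, including its proofs, was written by an AI system. No numerical experiments were performed.

## References

- [Bar01] Y. Baryshnikov. GUEs and queues. *Probab. Theory Relat. Fields* 119, 256 (2001).
- [BBC+95] A. Barenco et al. Elementary gates for quantum computation. *Phys. Rev. A* 52, 3457 (1995).
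- [BKF20] F. Brandão, R. Kueng, D. Stilck França. Fast and robust quantum state tomography from few basis measurements. arXiv:2009.08216.
- [Bla56] D. Blackwell. An analog of the minimax theorem for vector payoffs. *Pacific J. Math.* 6, 1 (1956).
- [CK26] G. Cho, D. Kim. Shadow bootstrapping: Nearly minimal-setting pure-state tomography with shallow Clifford measurements. arXiv:2611.06073.
- [CMD26] A. Caprotti, J. Morris, B. Dakić. Post-processing optimization and optimal bounds for non-adaptive shadow tomography. arXiv:2601.16266.
- [COK26] G. Cho, C. Oh, D. Kim. Quantum state learning beyond approximate unitary designs. arXiv:2609.39994.
- [dSLP11] M. da Silva, O. Landon-Cardinal, D. Poulin. Practical characterization of quantum devices without tomography. *Phys. Rev. Lett.* 107, 210404 (2011).
- [FL11] S. Flammia, Y.-K. Liu. Direct fidelity estimation from few Pauli measurements. *Phys. Rev. Lett.* 106, 230501 (2011).
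- [GGH+26] S. Grewal, M. Gupta, W. He, A. Sen, M. Singhal. Nearly time-optimal pure state tomography with Pauli measurements. arXiv:2601.04444.
- [Hay98] M. Hayashi. Asymptotic estimation theory for a finite-dimensional pure state model. *J. Phys. A* 31, 4633 (1998).
- [HKOT23] J. Haah, R. Kothari, R. O'Donnell, E. Tang. Query-optimal estimation of unitary channels in diamond distance. *FOCS* (2023).
- [HKP20] H.-Y. Huang, R. Kueng, J. Preskill. Predicting many properties of a quantum system from very few measurements. *Nat. Phys.* 16, 1050 (2020).
- [HW23] J. Helsen, M. Walter. Thrifty shadow estimation. *Phys. Rev. Lett.* 131, 240602 (2023).
- [Jan97] S. Janson. *Gaussian Hilbert Spaces.* Cambridge University Press (1997).
- [KS16] A. Kim, R. Samworth. Global rates of convergence in log-concave density estimation. *Ann. Statist.* 44, 2756 (2016).
- [LL26] W. Li, J. Liu. The exact information cost of randomized measurements in quantum metrology. arXiv:2611.00599.
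- [SHH25] T. Schuster, J. Haferkamp, H.-Y. Huang. Random unitaries in extremely low depth. *Science* 389, 92 (2025).
- [VRS+24] B. Vermersch et al. Enhanced estimation of quantum properties with common randomized measurements. *PRX Quantum* 5, 010352 (2024).
- [XYZ26] B. Xiao, Z. Yang, H. Zhu. Near-optimal multiparameter pure-state metrology with a constant number of bases. arXiv:2611.17281.

## A Deferred Proofs

*Proof of Lemma 4(a).* The norm is $q(q+1)(1-1/q)+1=q^2$. The eigenvalue on $u^\perp$ is $(1-\sqrt{q+1})/\sqrt q$, which has modulus at most $1$. For $o\in\mathsf H_q$ with traceless part $o_0$,
$$
\langle g(u),o\rangle=\sqrt{q(q+1)}\;u^\dagger o_0u+\operatorname{Tr}(o)/\sqrt q. \tag{10}
$$
For Haar-random $u$, the first term has mean zero and variance $\|o_0\|_F^2$. Hence $\mathbb E\langle g(u),o\rangle^2=\|o\|_F^2$. ∎

*Proof of Lemma 4(b).* Replace $I$ by $\|u\|^2I$ in the definition of $g$. Then $f(u)=F[g(u)]$ becomes a homogeneous real polynomial of degree 4.

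A standard complex Gaussian vector is $\varrho u$, where the radius $\varrho$ is independent of the Haar vector $u$. Fact A gives $\|\varrho^4\|_4\|f\|_4\le9\|\varrho^4\|_2\|f\|_2$, and so $\|f\|_4\le9\|f\|_2$. Hölder's inequality $\|f\|_2^3\le\|f\|_1\|f\|_4^2$ then yields $\|f\|_2\le81\|f\|_1$.

For the second claim, let $\mathcal P_l$ be the space of functions $u\mapsto\operatorname{Tr}(A(uu^\dagger)^{\otimes l})$ on the unit sphere. Then $\mathcal P_0\subset\mathcal P_1\subset\mathcal P_2$ and $f\in\mathcal P_2$. Define $(\mathcal Tf)(u)=\mathbb E[f(u_2)\mid u_1=u]$. This operator is self-adjoint because $(u_1,u_2)$ is exchangeable. With $P=I-uu^\dagger$,
$$
\mathbb E[u_2u_2^\dagger\mid u_1=u]=\frac P{q-1},\qquad \mathbb E[(u_2u_2^\dagger)^{\otimes2}\mid u_1=u]=\frac{(I+\mathrm{SWAP})P^{\otimes2}}{q(q-1)}.
$$
Thus $\mathcal T$ preserves each $\mathcal P_l$. It acts as $-1/(q-1)$ on $\mathcal P_1/\mathcal P_0$ and as $2/(q(q-1))$ on $\mathcal P_2/\mathcal P_1$. By self-adjointness, its norm on the mean-zero functions in $\mathcal P_2$ is at most $1/(q-1)$.

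If $\operatorname{tr}F=0$, then $f$ has mean zero by part (a). Therefore
$$
\|\bar f\|_2^2\le\Big(\frac1r+\frac1{q-1}\Big)\|f_1\|_2^2\le\frac4q\|f_1\|_2^2. \qquad ∎
$$

*Proof of Lemma 4(c).* The form $\Sigma$ is a convex combination of forms $\Pi_o$ with $\|o\|_F=1$. Also, $\bar a$ is the mean, over all five-element subsets of the frame, of the average within the subset. Since $t\mapsto t^{-2}$ is convex, it suffices to bound $\mathbb E|\mathbf y|^{-4}$ for
$$
\mathbf y=\big(\langle g(u_j),o\rangle\big)_{j=1}^5\in\mathbb R^5 .
$$
By (10) and Fact B, $\mathbf y$ is log-concave.

Let $\sigma=\|o_0\|_F$. By (10), the mean $\boldsymbol\mu$ of $\mathbf y$ satisfies $|\boldsymbol\mu|^2=5(1-\sigma^2)$, and each coordinate has variance $\sigma^2$. The quantities $u_j^\dagger o_0u_j$ sum to zero over a full basis, so distinct coordinates have covariance $-\sigma^2/(q-1)$. The covariance matrix therefore has eigenvalues in $[\sigma^2/2,2\sigma^2]$.

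If $\sigma=0$, then $|\mathbf y|^2=5$ and we are done. Otherwise, Fact C bounds the density of $\mathbf y$ at a point $y$ by
$$
C\sigma^{-5}e^{-c|y-\boldsymbol\mu|/\sigma},
$$
with constants independent of $q$. On the unit ball, this is at most an absolute constant. That is immediate for $\sigma\ge1/2$. For $\sigma<1/2$ it holds because $|\boldsymbol\mu|>3/2$, so that $|y-\boldsymbol\mu|>1/2$.

Since $|y|^{-4}$ is integrable on the unit ball of $\mathbb R^5$ and is at most $1$ outside it, $\mathbb E|\mathbf y|^{-4}$ is bounded by an absolute constant. ∎

## B A Depth Lower Bound for Clifford Settings

Depth here counts layers of two-qubit gates. The proof uses light cones in a random product frame, a device familiar from [SHH25].

**Theorem 15.** *Consider a nonadaptive protocol with at most $N$ ancilla-free Clifford settings of depth $D\ge1$, possibly random, and any number of shots. Suppose that for every pure state it outputs a state of fidelity greater than $1/2$ with probability at least $2/3$. Then*
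$$
N\ge\frac13\exp\Big(\frac{n}{2\ell^23^\ell}\Big),
$$
*where $\ell=2D$ on a line or ring, and $\ell=2^D$ for arbitrary connectivity.*

In particular, $N=\operatorname{poly}(n)$ forces $D=\Omega(\log n)$ on a line or ring, and $D=\Omega(\log\log n)$ in general.

*Proof.* Give each qubit an independent uniform axis from $\{X,Y,Z\}$, and let $\{|y\rangle\}$ be the corresponding product eigenbasis. Draw $x$ uniformly from $\{0,1\}^n$. For $x\ne0^n$, define the orthogonal states $|\psi_\pm\rangle=(|0^n\rangle\pm|x\rangle)/\sqrt2$.

Fix a setting $U$. Each measured Pauli string $P_j=U^\dagger Z_jU$ has a nonempty support of size at most $\ell$, and each qubit lies in at most $\ell$ of these supports. A greedy choice gives at least $n/\ell^2$ strings with pairwise disjoint supports.

Call such a string *blocking* if it agrees with the chosen axes on its support and $x$ has odd parity there. These events are independent, and each has probability at least $3^{-\ell}/2$. The probability that no string is blocking is therefore at most
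$$
\kappa=\exp\big(-n/(2\ell^23^\ell)\big).
$$
Blocking implies $x\neq0^n$, so this bound survives conditioning on $x\ne0^n$.

If some $P_j$ is blocking, then $|0^n\rangle$ and $|x\rangle$ are eigenvectors of $P_j$ with opposite eigenvalues. The vectors $U|0^n\rangle$ and $U|x\rangle$ then have disjoint supports in the computational basis. Hence $|\psi_+\rangle$ and $|\psi_-\rangle$ have the same outcome distribution in this setting.

By a union bound, this happens in all $N$ settings except with probability $N\kappa$. No output has fidelity above $1/2$ with both states. For a uniformly random sign, the success probability is thus at most $1/2+N\kappa/2$. This must be at least $2/3$, so $N\kappa\ge1/3$. ∎
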